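\documentclass[11pt]{amsart}

\usepackage{amssymb,array}

\newcommand*{\C}{\mathbb C}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Oo}{\mathcal O}
\newcommand*{\E}{\mathcal E}
\newcommand*{\G}{\mathcal G}
\newcommand*{\N}{\mathcal N}
\newcommand*{\T}{\mathcal T}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}

\title[Varieties with the smallest monodromy group]{On varieties of
arbitrary dimension with the smallest nontrivial monodromy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vanishing cycles, monodromy, dual variety, Fano variety}

\subjclass{14D05, 14N05, 14J45}

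\begin{document}

\begin{abstract}
Smooth threefolds whose hyperplane sections have monodromy group
$\Z/2\Z$ were listed by S.~Lvovski. We treat varieties of any
dimension~$n$. Apart from two explicit series and the Freudenthal
variety, a variety with this monodromy group turns out to be a prime
Fano variety of index $(n+1)/2$, $(n+3)/2$, or $(n+5)/2$. For
fivefolds we obtain a complete list.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subsetneq\PP^N$ be a smooth nondegenerate complex projective
variety of dimension $n\ge3$, and let $Y$ be a smooth hyperplane
section. The fundamental group of the complement to the dual variety
$X^*$ acts on $H^{n-1}(Y,\Q)$, and the resulting linear group is called
the \emph{monodromy group} of~$X$.

Lvovski~\cite[Theorem~1.1]{Lv} proved that, up to isomorphic
projection, exactly four threefolds have monodromy group $\Z/2\Z$: the
quadric, $\PP^1\times\PP^1\times\PP^1$, the Veronese variety
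$v_2(\PP^3)$, and the blowup of $\PP^3$ at a point. He asked for an
argument that would work in higher dimensions. In this paper we give
one. We say that $X$ is a \emph{prime Fano variety of index} $i>0$ if
$\Pic X$ is generated by the hyperplane class $H$ and $-K_X\sim iH$.

\begin{theorem}\label{main}
Suppose that the monodromy group of $X$ is $\Z/2\Z$. Then $n$ is odd
and, up to isomorphic projection, $X$ is one of the following:
\begin{enumerate}
\item the Segre product $\PP^b\times Q^{n-b}$ of a projective space
and a smooth quadric, where $0\le b<n/2$;
\item the blowup of $\PP^n$ along a linear subspace $\PP^{r-1}$,
embedded by the quadrics containing this subspace, where $0\le r<n/2$
\textup(for $r=0$ this is $v_2(\PP^n)$\textup);
\item the $27$-dimensional Freudenthal variety
$E_7/P_7\subset\PP^{55}$;
\item a prime Fano variety of index $(n+k)/2$, where $k\in\{1,3,5\}$
is a proper divisor of $n$; it is swept by $k$-dimensional quadrics,
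and $\deg X^*=n/k+1$.
\end{enumerate}
Conversely, all the varieties in \textup{(1)--(3)} have monodromy
group $\Z/2\Z$, and each of the three values of $k$ in \textup{(4)}
occurs.
\end{theorem}

Thus, for varieties with $b_2(X)\ge2$ the classification is complete in
every dimension. For $n=3$ category~(4) is empty, and one recovers
Lvovski's theorem. For $n=5$ it contains one variety.

\begin{theorem}\label{5folds}
A smooth fivefold has monodromy group $\Z/2\Z$ if and only if it is,
up to isomorphic projection, one of the following seven varieties:
\begin{enumerate}
\item $Q^5\subset\PP^6$, $\PP^1\times Q^4\subset\PP^{11}$, or
$\PP^2\times Q^3\subset\PP^{14}$;
\item $v_2(\PP^5)\subset\PP^{20}$, the blowup of $\PP^5$ at a point
\textup(in $\PP^{19}$\textup), or the blowup of $\PP^5$ along a line
\textup(in $\PP^{17}$\textup);
\item the adjoint variety of the group $G_2$, in $\PP^{13}$.
\end{enumerate}
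\end{theorem}

For $n\ge7$ we have not been able to list the varieties in
category~(4), so in these dimensions Theorem~\ref{main} falls short of
a complete classification. One might expect all of them to be
homogeneous, but this fails for $n=9$ (Proposition~\ref{IG}).

Zak~\cite{Zak91} announced that, for odd $n$, the monodromy group is
$\Z/2\Z$ exactly when $X^*$ is a normal hypersurface (a proof is
included below). Our starting point is the following result on such
duals, in which $n$ may have either parity.

\begin{theorem}\label{normal}
Suppose that $X^*$ is a normal hypersurface. Then $\deg X^*\le n+1$.
If $S$ is an irreducible component of $\Sing X^*$ and $k+2$ is its
codimension in $(\PP^N)^*$, then the transversal singularity of $X^*$
at a general point of $S$ is an ordinary double point. The
corresponding hyperplane is tangent to $X$ along a smooth
$k$-dimensional quadric $F$, and $-2K_X|_F\sim(n+k)H$.
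\end{theorem}

The bound on the degree is attained by $v_2(\PP^n)$.
Theorem~\ref{normal} is modeled on Ein's results~\cite{Ein} about
varieties whose dual is not a hypersurface, for which the contact loci
are linear spaces. Once it is proved, Theorem~\ref{main} is deduced
from the theory of rational curves and from a computation of Chern
characters on the conormal variety. A computation of this kind was used
by Fedorov~\cite{Fed2} for varieties with smooth dual.

Two other works are close to ours. Fedorov~\cite{Fed1} classified
threefolds with monodromy group~$S_3$. Benedetti, Billi, and
Perrin~\cite{BBP}, building on~\cite{BP}, studied the monodromy of
adjoint and coadjoint varieties; the fact that the $G_2$ fivefold has
monodromy group $\Z/2\Z$ is contained in these two papers.

Section~\ref{sec:known} collects the known results we need.
Theorem~\ref{normal} is proved in Section~\ref{sec:contact}. In
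Section~\ref{sec:reduction} we reduce Theorem~\ref{main} to the case of
prime Fano varieties, which is studied in Section~\ref{sec:prime}.
Section~\ref{sec:examples} deals with fivefolds and examples.

\section{Notation and conventions}

We work over $\C$, and $X$, $Y$, $H$, $n$, $N$ keep the meaning they
had in the introduction. Pullbacks and restrictions of a divisor class
are denoted by the same letter. We write $\sim$ for linear and $\equiv$
for numerical equivalence. As in~\cite{Lv}, $\PP(\E)$ and $\PP^*(\E)$
parametrize lines and hyperplanes, respectively, in the fibers of a
vector bundle~$\E$. We put
\[
\ev(X)=b_{n-1}(Y)-b_{n-1}(X).
\]
This number is not changed by an isomorphic projection.

\section{A survey of known results}\label{sec:known}

\subsection{Vanishing cycles}
We refer to~\cite{Lam} for the following facts. Vanishing cycles
generate the kernel of $H_{n-1}(Y,\Z)\to H_{n-1}(X,\Z)$, which has rank
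$\ev(X)$, and their Picard--Lefschetz transformations generate the
monodromy group. For even $n$ these transformations are transvections,
so the group is trivial or infinite. For odd $n$ they are reflections,
and each vanishing cycle has self-intersection~$\pm2$.

\begin{proposition}[announced in~\cite{Zak91}]\label{equiv}
For odd $n$ the following are equivalent:
\textup{(a)} the monodromy group is $\Z/2\Z$;
\textup{(b)} $\ev(X)=1$;
\textup{(c)} $X^*$ is a normal hypersurface.
\end{proposition}

\begin{proof}
Both (a) and (b) say that $X^*$ is a hypersurface and that all the
vanishing cycles are equal, in $H_{n-1}(Y,\Q)$, to $\pm\tau$ for one
class~$\tau$. Assume this, and consider a hyperplane section with
isolated singularities. Cycles in its Milnor fibers bound in $X$, so
their classes lie in $\Z\tau$ and have even intersection indices. A
degenerate isolated singularity is adjacent to $A_2$, so its Milnor
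fiber contains two cycles with intersection index~$1$. Hence all the
singular points are nodes. Two nodes would give two disjoint spheres of
class $\pm\tau$, which is impossible. So there is just one node, and
the hyperplane is a smooth point of~$X^*$.

The variety of pairs (point of $X$, hyperplane tangent at this point)
is irreducible of dimension $N-1$ and birational to $X^*$. Therefore
sections with non-isolated singularities form a set of dimension at
most $N-3$, and Serre's criterion yields~(c).

If (c) holds, then a general plane section of $X^*$ is smooth. By
Zariski's theorems $\pi_1((\PP^N)^*\setminus X^*)$ is generated by one
small loop around $X^*$, whence~(a).
\end{proof}

\begin{lemma}\label{scroll}
Suppose that $X=\PP^*(\E)$, where $\E$ is a bundle of rank $s$ on a
smooth variety $T$, and that $H$ is the tautological class. Let $W$ be
the zero locus of a general section of $\E$, and put $w=\dim T-s$. Then
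$\ev(X)=b_w(W)-b_w(T)$. In particular, $\ev(X)=0$ if $w<0$.
\end{lemma}

\begin{proof}
Since $X\setminus Y$ is a $\C^{s-1}$-bundle over $T\setminus W$,
additivity of virtual Poincar\'e polynomials gives
$P_X-P_Y=t^{2s-2}(P_T-P_W)$. Compare the coefficients of $t^{n-1}$.
\end{proof}

\begin{note}\label{series}
Let $n$ be odd. Varieties (1) and (2) of Theorem~\ref{main} correspond
to the bundles $\Oo(1)^{b+1}$ on $Q^{n-b}$ and $\Oo(2)\oplus\Oo(1)^r$
on $\PP^{n-r}$. In both cases $W$ is a quadric of even dimension, so
$\ev(X)=1$.

On the other hand, $\ev(X)=0$ for the blowups with $r>n/2$ and for
Segre products of two projective spaces. A smooth hyperplane section of
$\PP^a\times\PP^b$, where $2\le a\le b$, corresponds to the bundle
$\T_{\PP^a}\oplus\Oo(1)^{b-a}$. For it, $\ev(X)=0$ if $a<b$ and
$\ev(X)=a$ if $a=b$.
\end{note}

\subsection{Rational curves}\label{curves}
By a \emph{family of lines} we mean an irreducible component of the
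Hilbert scheme of lines on $X$. It is \emph{covering} if its lines
sweep~$X$. Every line through a general point belongs to a covering
family. Let $\ell$ be a line from a family~$\mathcal V$.

\begin{enumerate}
\item[(A)] Suppose that the lines of $\mathcal V$ sweep a subvariety of
codimension $c$, and let $x$ be any point of it. Then the lines of
$\mathcal V$ through $x$ form a closed subset of
$\PP(\T_{X,x})=\PP^{n-1}$ of dimension at least $-K_X\cdot\ell-2+c$.
All curves on the cone they sweep are numerically proportional
to~$\ell$ \cite[II.1, II.4]{Kol}.

\item[(B)] If $\mathcal V$ is covering and $-K_X\cdot\ell\ge(n+3)/2$,
then $\ell$ spans an extremal ray~\cite{BSW}.

\item[(C)] If each point of $X$ lies on a line of $\mathcal V$ that
meets a fixed subvariety $G$, then each curve on $X$ is numerically
equivalent to $a\gamma+a'\ell$, where $\gamma$ is an effective
$1$-cycle on $G$ and $a\ge0$ \cite[Lemma~3.2]{Occ}.

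\item[(D)] A Fano variety of dimension $2r-1$ with $b_2\ge2$ has index
at most~$r$. If the index is $r$, then the variety is
$\PP^{r-1}\times Q^r$, $\PP^*(\T_{\PP^r})$, or
$\PP^*(\Oo_{\PP^r}(2)\oplus\Oo_{\PP^r}(1)^{r-1})$
(Wi\'sniewski~\cite{W1,W2}).

\item[(E)] Suppose that $b_2(X)\ge2$ and that two general points of $X$
lie on a smooth conic in $X$. Then, up to isomorphic projection, $X$ is
the blowup of $\PP^n$ along a linear subspace, embedded by quadrics, or
a Segre product of two projective spaces, or a hyperplane section of
$\PP^a\times\PP^b$ with $a,b\ge2$ (Ionescu and
Russo~\cite[Theorem~2.2]{IR1}).
\end{enumerate}

\section{Contact loci}\label{sec:contact}

In this section $X^*$ is a normal hypersurface of degree $d$, with
equation $f=0$.

\subsection{The conormal variety}
Let $P\subset X\times(\PP^N)^*$ be the variety of pairs $(x,\alpha)$
such that the hyperplane $\alpha$ is tangent to $X$ at $x$. The
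projection $p\colon P\to X$ is a $\PP^{N-n-1}$-bundle. By biduality,
the projection $\pi\colon P\to X^*$ is an isomorphism over the smooth
locus. Let $\xi$ be the hyperplane class of $(\PP^N)^*$. For local
liftings of $x$ and $\alpha$ to vectors, one has on $P$
\begin{equation}\label{legendre}
\langle x,d\alpha\rangle=\langle dx,\alpha\rangle=0,\qquad
\langle dx\wedge d\alpha\rangle=0.
\end{equation}
So $d\pi$ maps $\T_P$ to the kernel $\mathcal K$ of the surjection
$\pi^*\T_{(\PP^N)^*}\to\Oo(H+\xi)$ defined by~$x$. Both bundles have
rank $N-1$. Let $\G$ be the cokernel of $\T_P\to\mathcal K$, and let
$R$ be the zero divisor of the determinant. Since
$\mathcal K/\T_{P/X}\cong\Omega^1_X(H+\xi)$, there is an exact sequence
\begin{equation}\label{G}
0\to\T_X\to\Omega^1_X(H+\xi)\to\G\to0
\end{equation}
on $P$, and
\begin{equation}\label{R}
R\sim K_P-H+N\xi\sim2K_X+nH+n\xi.
\end{equation}
Furthermore, the gradient of $f$ at $\alpha$ equals $\sigma x$, where
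$\sigma$ is a section of $\Oo((d-1)\xi-H)$. Let $J$ be the zero
divisor of~$\sigma$.

By Zariski's main theorem, the fibers of $\pi$ over singular points of
$X^*$ are connected and of positive dimension. Hence the support of
both $R$ and $J$ is $\pi^{-1}(\Sing X^*)$.

\subsection{Slices}\label{slices}
Let $S\subset\Sing X^*$ be an irreducible subvariety of codimension
$s+1$ in $(\PP^N)^*$, so that $s\ge2$. Let $\alpha\in S$ be a general
point, and let $\Phi=\pi^{-1}(\alpha)$ be the scheme-theoretic fiber;
then $\dim\Phi\le s-1$. Denote by $\Pi\cong\PP^s$ the subspace of
$\PP^N$ dual to the embedded tangent space of $S$ at~$\alpha$.

Generic smoothness, applied to a stratification of $\pi^{-1}(S)$, shows
that the image of $d\pi$ contains $\T_{S,\alpha}$ at each point
of~$\Phi$. By~\eqref{legendre}, the points of $\Phi$ lie in $\Pi$, and
the Zariski tangent spaces of $\Phi$ are tangent to~$\Pi$.

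Take a general linear subspace of dimension $s+1$ through $\alpha$, and
let $M$ be a small affine neighborhood of $\alpha$ in it. Put
\[
Z=X^*\cap M,\qquad \Lambda=\pi^{-1}(M).
\]
Since $\pi$ is transversal to $M$ along $\Phi$, the variety $\Lambda$
is smooth of dimension $s$. By Bertini's theorem and Serre's criterion,
$Z$ is normal and $\Lambda\to Z$ is birational.

Linear coordinates $u_0,\dots,u_s$ on $M$, centered at $\alpha$, are
dual to linear forms $x_0,\dots,x_s$ on $\PP^N$, which serve as
homogeneous coordinates on $\Pi$. These forms define a projection
$\rho\colon\Lambda\to\Pi$. By the above, $\rho$ embeds the scheme
$\Phi$ in~$\Pi$. On $\Lambda$ one has
\begin{equation}\label{slice}
\sum x_i\,du_i=0,\qquad K_\Lambda\sim R+H,\qquad J\sim-H.
\end{equation}
Where $x_0\ne0$, the divisor $R|_\Lambda$ is defined by
$du_1\wedge\dots\wedge du_s$.

\begin{note}\label{hessian}
Differentiate the identities $\partial f/\partial u_i=\sigma x_i$ at a
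point $(x,\alpha)\in\Phi$. One sees that if the divisor $J|_\Lambda$ is
smooth at this point, then $(x_0,\dots,x_s)$ lies in the image of the
Hessian matrix of $f|_M$ at~$\alpha$.
\end{note}

\subsection{Exceptional divisors}

\begin{proposition}\label{quadrics}
Let $E$ be an irreducible component of $R$. Put $S=\pi(E)$ and
$k=N-2-\dim S$. Then the fiber of $\pi$ over a general point of $S$ is
a smooth $k$-dimensional quadric $F$ that meets no other component of
$R$, and $E|_F\sim-H$. The multiplicity of $E$ is $k$ in $R$ and $1$
in~$J$.
\end{proposition}

We argue by induction on $k\ge1$, using the slice of
Section~\ref{slices} with $s=k+1$. Let $F=\sum F_j$ be the reduced union
of the $k$-dimensional components of $\Phi$. It is a divisor both in
$\Lambda$ and in $\Pi$; intersection indices and the notation $F|_F$
will refer to $\Lambda$. Let $\phi=0$ be the equation of $F$ in $\Pi$,
and put $a=\deg F$, $a_j=\deg F_j$.

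Cutting $\Lambda$ down to a surface by general members of $|H|$, one
sees that the matrix $(F_i\cdot F_j\cdot H^{k-1})$ is negative
definite. We call this fact \emph{negativity}. By adjunction,
\begin{equation}\label{adj}
(K_\Lambda+F)|_F\sim(a-k-2)H.
\end{equation}

Suppose that the scheme $\Phi$ is singular at a point $z\in F$. Then
its tangent space is that of $\Lambda$, so $\rho$ is \'etale at $z$.
Assuming that $x_0=1$, take $x_1,\dots,x_{k+1}$ as local coordinates on
$\Lambda$ and put $g=\sum x_iu_i$. By~\eqref{slice},
$dg=\sum u_i\,dx_i$. So $g$ and $dg$ vanish on $\Phi$, and near $z$ one
has
\begin{equation}\label{gen}
g=\phi^2\psi,\qquad u_i=\partial g/\partial x_i\quad(i\ge1)
\end{equation}
for a regular function $\psi$.

\begin{lemma}\label{B}
One has $F|_F\sim-(a-1)H-B$, where $B$ is an effective Cartier divisor
on $F$. In the coordinates~\eqref{gen}, $B$ is defined by~$\psi$.
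\end{lemma}

\begin{proof}
The functions $u_i$ induce sections $\bar u_i$ of $\Oo_F(-F)$. The
relations $\sum x_i\,du_i=0$ and $\sum dx_i\wedge du_i=0$ give
$\sum\bar u_ix_i=0$ and $\sum\bar u_i\,dx_i=0$ on the smooth locus of
$F$. Hence on this locus $\bar u_i=\beta\,\partial\phi/\partial x_i$,
where $\beta$ is a section of $\Oo_F(-F-(a-1)H)$. In the
coordinates~\eqref{gen} one has $\beta=2\psi$, so $\beta$ is regular on
all of~$F$.

If $\beta$ vanished on $F_j$, then so would all the $du_i$. Then $\rho$
would be \'etale along $F_j$, whence $F_j|_{F_j}\sim a_jH$. This
contradicts negativity. So we may take for $B$ the zero divisor
of~$\beta$.
\end{proof}

\begin{lemma}\label{noline}
If $F|_F\sim-aH$, then every line in $\Phi$ lies in $F$.
\end{lemma}

\begin{proof}
In this case $B$ is cut out by a linear form $\lambda$. Suppose that a
line $\ell\subset\Phi$ does not lie in $F$. At each point
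$z\in\ell\cap F$ the scheme $\Phi$ is singular, so \eqref{gen} applies,
and $\psi=v\lambda+w\phi$ with $v$ invertible. Since $g$ and $dg$
vanish on $\ell$, so do $\psi$ and $d\psi$. In particular, $\lambda$
vanishes on the scheme $\ell\cap F$, which has length $a$, and
\[
v(z)\,d\lambda+w(z)\,d\phi=0\quad\text{at $z$}.
\]
If $a=1$, this is absurd, because the linear forms $\lambda$ and $\phi$
are not proportional. If $a\ge2$, then $\lambda|_\ell=0$, whence
$w|_\ell=0$, and we have a contradiction again.
\end{proof}

\begin{lemma}\label{maximal}
There is no component $E'$ of $R$ with $S\subsetneq\pi(E')$.
\end{lemma}

\begin{proof}
Suppose that there is one. Then $k\ge2$, and the induction hypothesis
applies to every such $E'$. A conic in a general fiber over
$\pi(E')\cap M$ specializes to an effective $1$-cycle $C\subset\Phi$ of
degree $2$, and $F_j\cdot C=0$ for all~$j$. Observe also that if an
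irreducible curve $\gamma\subset\Phi$ does not lie in $F$, then
\begin{equation}\label{outside}
F_j\cdot\gamma=a_j\deg\gamma,
\end{equation}
since the scheme $F_j\cap\gamma$ is the same in $\Lambda$ and in~$\Pi$.

If $k\ge3$, then $\Pic F=\Z H$ by the Grothendieck--Lefschetz theorem,
so $F|_F\sim-cH$, and $c>0$ by negativity. Now $F\cdot C=0$
and~\eqref{outside} force $C$ to be the sum of a line in $F$ and a line
not in $F$, and $c=a$. This contradicts Lemma~\ref{noline}.

Let $k=2$. Every $E'$ as above has multiplicity $1$ both in $R$ and in
$J$. Since $K_\Lambda\sim R-J$, it follows that
$K_\Lambda+F\sim D=\sum c_jF_j$ with $c_j\in\Z$. By~\eqref{adj},
$D|_F\sim(a-4)H$, and negativity shows that all the $c_j$ have the sign
of $4-a$ (and vanish if $a=4$).

Suppose that $a\ne4$. Since $D\cdot C=0$, the cycle $C$ is again the
sum of a line in $F$ and a line not in $F$, and $\sum c_ja_j=4-a$.
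Hence $a\le|4-a|$, so either $a=2$ and $D=F$, or $a=1$ and $D=3F$. In
both cases $F|_F\sim-aH$, contrary to Lemma~\ref{noline}.

Suppose that $a=4$, so that $K_\Lambda\sim-F$. We claim that
$K_\Lambda$ is nef over~$Z$. Otherwise the cone theorem provides a
rational curve $\gamma$ with $F\cdot\gamma=-K_\Lambda\cdot\gamma>0$. On
a threefold such a curve moves. Its deformations meet $F$ and $Z$ is
affine, so they lie in $\Phi$ and sweep a component of~$F$. A general
one is not contained in $B$, and Lemma~\ref{B} gives $F\cdot\gamma<0$.
This proves the claim.

Now $H^1(\Lambda,\Oo(-2F))=0$ by the relative Kawamata--Viehweg
theorem. Since $Z$ is normal, $H^0(\Lambda,\Oo(-F))$ is the maximal
ideal $\mathfrak m$ of $\alpha\in Z$. Thus $\mathfrak m/\mathfrak m^2$
surjects onto $H^0(F,\Oo_F(3H+B))$. But the dimension of the first
space is at most $4$, and that of the second is at least~$20$.
\end{proof}

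\begin{proof}[Proof of Proposition~\ref{quadrics}]
By Lemma~\ref{maximal}, the support of $R|_\Lambda$ is $F$. As all the
$u_i$ vanish on $F$, the divisor $R_0=R|_\Lambda-kF$ is effective.
Formulas~\eqref{slice}, \eqref{adj} and Lemma~\ref{B} give
\begin{equation}\label{R0}
R_0|_F\sim(k+2)(a-2)H+(k+1)B.
\end{equation}

If $a=1$, then $R_0=cF$ with $c\ge0$, and $(c+k+1)B\sim(k+2)H$. Hence
$B\sim H$, so $F$ is a projective space with normal bundle $\Oo(-1)$.
The normal variety $Z$ obtained by contracting it is then smooth, which
is impossible since $\alpha\in\Sing X^*$.

So $a\ge2$, and $R_0^2\cdot H^{k-1}\ge0$ by~\eqref{R0}. Negativity
yields $R_0=0$, whence $a=2$ and $B=0$. If the quadric $F$ were
singular at $z$, then the function $g$ from~\eqref{gen} would have
order at least $4$ at $z$, and its Hessian determinant would have order
at least $2k+2$. But this determinant defines the divisor
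$R|_\Lambda=kF$, so its order is~$2k$.

Thus $F$ is smooth. Since $B=0$, the $u_i$ generate the ideal of $F$,
so $\Phi=F$ as schemes. It follows that $E$ is the only component of
$R$ meeting $\Phi$ and that $E|_\Lambda=F$. Finally, $F|_F\sim-H\sim
J|_F$, so the multiplicity of $E$ in $J$ is~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
The assertions about $S$ follow from Proposition~\ref{quadrics},
Remark~\ref{hessian}, and~\eqref{R}. If $X$ is a hypersurface, then
$P=X$ and $\xi\sim(\deg X-1)H$ is ample. Hence $R=0$, and \eqref{R}
shows that $X$ is a quadric.

Let $N\ge n+2$. Denote the components of $R$ by $E_i$, and from now on
let $F_i\subset X$ stand for the corresponding quadrics; put
$k_i=\dim F_i$. Write $E_i\sim m_i\xi+D_i$ with $D_i\in\Pic X$. Here
$m_i>0$ if $E_i$ dominates $X$. Otherwise $m_i=0$ and $D_i$ is the
prime divisor $p(E_i)$. The equalities $J=\sum E_i$ and $R=\sum k_iE_i$
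imply that
\begin{gather}
\sum m_i=d-1,\qquad\sum k_im_i=n,\label{m}\\
\sum D_i\sim-H,\qquad\sum k_iD_i\sim2K_X+nH.\label{D}
\end{gather}
The bound $d\le n+1$ follows from~\eqref{m}.
\end{proof}

\section{Reduction to prime Fano varieties}\label{sec:reduction}

In this section and the next one, $X$ has monodromy group $\Z/2\Z$ and
is not a quadric. So $n$ is odd and Section~\ref{sec:contact} applies.
In the notation of the last proof,
\begin{equation}\label{DF}
D_j|_{F_i}\sim-\delta_{ij}H,\qquad -2K_X|_{F_i}\sim(n+k_i)H.
\end{equation}
In particular, the $D_i$ are numerically independent. If $k_i=1$, then
$F_i$ is a conic with $-K_X\cdot F_i=n+1$. If $k_i>1$, then a line
$\ell_i\subset F_i$ has $-K_X\cdot\ell_i=(n+k_i)/2$, so $k_i$ is odd.
We distinguish three cases.

\subsection{Quadrics of equal dimensions}

\begin{proposition}\label{case1}
Suppose that all the $k_i$ are equal to $k$. Then either $X$ is in
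category \textup{(1)} or \textup{(2)} of Theorem~\ref{main}, or $X$ is
a prime Fano variety of index $(n+k)/2$, swept by $k$-dimensional
quadrics, with $n=k(d-1)$ and $k<n$.
\end{proposition}

\begin{proof}
By \eqref{m} and \eqref{D}, $n=k(d-1)$ and $-2K_X\sim(n+k)H$. So $X$ is
a Fano variety, and $\Pic X$ has no torsion. If $b_2(X)\ge2$, apply (D)
and Remark~\ref{series}. If $b_2(X)=1$, then the Kobayashi--Ochiai
theorem shows that either $X$ is $\PP^n$ embedded by quadrics, or $H$
generates $\Pic X$ and $k<n$. The quadrics sweep $X$ because some $m_i$
is positive.
\end{proof}

In the remaining cases $R$ has at least two components, so
$b_2(X)\ge2$.

\subsection{Blowups of the projective space}

\begin{proposition}\label{case2}
Suppose that the $k_i$ are not all equal and that no $E_i$ with
$k_i\ge3$ dominates $X$. Then $X$ is in category~\textup{(2)}.
\end{proposition}

\begin{proof}
The divisor $\Delta=\sum(k_i-1)D_i$ is effective and nonzero, and
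$\Delta\sim2K_X+(n+1)H$ by~\eqref{D}. We claim that
$\Delta\cdot\ell>0$ for each line $\ell$ through a general point.

Otherwise $-K_X\cdot\ell=(n+1)/2$. Choose $i$ with $k_i\ge3$ and a
point $y\in\ell_i$. All deformations of $\ell_i$ lie in $D_i$, since
$D_i\cdot\ell_i=-1$. By~(A), the deformations of $\ell_i$ and of $\ell$
through $y$ form subsets of $\PP^{n-1}$ of dimensions at least
$(n+1)/2$ and $(n-3)/2$. These subsets meet, so $\ell\equiv\ell_i$.
This is absurd, because $D_i\cdot\ell\ge0$.

Some $E_j$ dominates $X$, and $k_j=1$ for it. So $X$ is covered by an
irreducible $(2n-2)$-dimensional family of conics $C$ with
$\Delta\cdot C=0$. Triples $(C,x,y)$ with $x,y\in C$ depend on $2n$
parameters. Suppose that they do not dominate $X\times X$. Then, for a
general triple, $C$ moves with $x$ and $y$ fixed. By bend and break it
degenerates to a cycle $\ell+\ell'$ containing $x$ and~$y$.

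Each of these two points is general in $X$, and
$\Delta\cdot(\ell+\ell')=0$. By the claim, it is impossible that one
point lies on $\ell$ and the other on $\ell'$. So a general chord of
$C$ lies in $X$. Then $X$ contains the plane of $C$, and the lines in
this plane contradict the claim.

Thus two general points of $X$ lie on a conic, and it remains to
apply~(E) and Remark~\ref{series}.
\end{proof}

\subsection{Products}

\begin{proposition}\label{case3}
Suppose that the $k_i$ are not all equal, that $k_1\ge3$, and that
$E_1$ dominates $X$. Then $X$ is in category~\textup{(1)}.
\end{proposition}

\begin{proof}
Put $l=(n+k_1)/2$. The line $\ell_1$ belongs to a covering family. If
$k_2\ge3$, then by (A) the families of $\ell_1$ and $\ell_2$ have a
line in common, contrary to~\eqref{DF}. So $C=F_2$ is a conic.

By (B), there is a contraction $\varphi\colon X\to T$ of the ray
of~$\ell_1$. Its general fiber $G$ satisfies $-K_G\equiv lH$ and
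contains one of the quadrics $F_1$. The fiber $G$ is not a linear
space. Indeed, the hyperplane tangent along $F_1$ would then contain
$G$, and its contact locus in $G$ would be the zero locus of a section
of $\N_{G/X}^*(1)=\Oo_G(1)^{\dim T}$, which is linear. By the
Kobayashi--Ochiai theorem, $\dim G\ge l$, and equality means that $G$
is a quadric.

Let $\lambda$ be a line not contracted by $\varphi$, and suppose that
its family sweeps a subvariety of codimension $c$. Since $\varphi$ is
finite on the cones from~(A),
\begin{equation}\label{bound}
-K_X\cdot\lambda+c\le\dim T+1\le n+1-l<(n+1)/2.
\end{equation}

The deformations of $C$ through a fixed point form a family of
dimension at least $n-1$. If none of them degenerated, they would sweep
$X$ and the Picard number of $X$ would be $1$ \cite[IV.2.6,
II.4.21]{Kol}. Hence $C\equiv\lambda+\lambda'$, a sum of two lines.
They are not both contracted, since $D_2\cdot C\ne0=D_2\cdot\ell_1$.
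By~\eqref{bound} one of them, say $\lambda'$, is contracted. Then
$-K_X\cdot\lambda=n+1-l$. Now \eqref{bound} shows that the family of
$\lambda$ is covering, that $T$ has dimension $b=n-l$, and that
$G\cong Q^l$.

The lines of this family through any point sweep a cone that maps onto
$T$, so one of them meets $G$. By~(C), the cone of curves of $X$ is
spanned by $\ell_1$ and $\lambda$. Let $\psi\colon X\to T'$ be the
contraction of $\lambda$. Its fibers are finite over $T$, so all of
them have dimension $b$. Since $-K_X\cdot\lambda=b+1$, a general fiber
is a linear space. By Fujita's lemma~\cite[(2.12)]{Fuj}, $T'$ is smooth
and $X=\PP^*(\E)$, where $\E=\psi_*\Oo(H)$.

Consider the finite morphism $\eta=\psi|_G\colon G\to T'$ and a line
$\ell\subset G$. Let $e$ be the class of a fiber of
$\PP^*(\eta^*\E|_\ell)\to\ell$. The natural morphism from this bundle
to $T$ contracts the section given by $\ell$ itself. So the pullback of
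an ample class on $T$ is a positive multiple of $H-e$. Hence
$(H-e)^{b+1}=0$, that is, $\deg\eta^*\E|_\ell=b+1$.

The formula $K_X\sim-(b+1)H+\psi^*(K_{T'}+\det\E)$ now gives
$K_G\cdot\ell=\eta^*K_{T'}\cdot\ell$, so $\eta$ is \'etale. Since
$\chi(\Oo_G)=1$, it is an isomorphism. Therefore
$(\varphi,\psi)\colon X\to T\times T'$ is finite and birational, and
$X\cong\PP^b\times Q^l$ with $b<l$.
\end{proof}

\section{Prime Fano varieties}\label{sec:prime}

Let $X$ be a prime Fano variety from Proposition~\ref{case1}. Then $R$
has only one component $E\sim m\xi-H$, where $m=d-1=n/k$ is odd and
$m\ge3$. Put $S=\pi(E)$. We will prove the following.

\begin{proposition}\label{large}
If $k\ge7$, then $X$ is the Freudenthal variety or its isomorphic
projection.
\end{proposition}

We assume that $k\ge7$ until the end of the section.

\subsection{Cohomology in low degrees}
We need a version of Barth's theorem for singular sets
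(cf.~\cite{Ogus}). Since our sets may fail to be equidimensional, we
recall a proof; it uses Deligne's join construction (see~\cite{FL}).

\begin{lemma}\label{barth}
If a nonempty closed subset $A\subset\PP^r$ is locally defined by $q$
equations, then $H^j(\PP^r,A;\Q)=0$ for $j\le r-2q+1$.
\end{lemma}

\begin{proof}
Let $A'\subset\PP^{2r+1}$ be the join of two copies of $A$, with these
copies removed. It is a $\C^*$-bundle over $A\times A$ with Euler class
$h\otimes1-1\otimes h$, where $h$ is the hyperplane class. The sheaf
$\Q_{A'}$, and hence its derived direct image on $\PP^{2r+1}$, lies in
perverse degrees $\ge2(r-q)+1$. The complement to the diagonal
$\PP^r\subset\PP^{2r+1}$ is covered by $r+1$ affine sets. By Artin
vanishing, the restriction $H^j(A',\Q)\to H^j(A,\Q)$ to the diagonal is
injective for $j\le r-2q$.

Thus, for such $j$ and $\gamma\in H^j(A,\Q)$, the class
$\gamma\otimes1-1\otimes\gamma$ is divisible by the Euler class. So
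$\gamma$ is constant if $j=0$ and divisible by $h$ if $j>0$. The lemma
follows by induction, since $\dim A\ge r-q$.
\end{proof}

\begin{lemma}\label{low}
One has $H^{2j}(X,\Q)=\Q H^j$ for $2j<k$.
\end{lemma}

\begin{proof}
Let $L$ be the Hilbert scheme of lines on $X$, and let
$U\subset\PP(\T_X)$ be the universal line. Every line has
$\chi(\N_{\ell/X}(-1))=(n+k)/2-2$. By deformation theory, each fiber of
$U\to X$ is therefore locally defined in $\PP^{n-1}$ by $(n-k)/2+1$
equations. Lemma~\ref{barth} and proper base change show that
$H^i(\PP(\T_X),\Q)\to H^i(U,\Q)$ is surjective for $i\le k-3$.

We argue by induction on $j\ge1$. Let $\gamma\in H^{2j}(X,\Q)$.
Subtracting a multiple of $H^j$, we may assume that $\gamma$ vanishes
on one of our odd-dimensional quadrics~$F$. Write
$\gamma|_U=\gamma_0+H\gamma_1$, where $\gamma_0$ and $\gamma_1$ are
pulled back from~$L$. By the above and the induction hypothesis,
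$\gamma_1$ is a polynomial of degree $j-1$ in $H$ and the tautological
class $\zeta$ of $\PP(\T_X)$.

The class $\gamma_1$ vanishes on the universal line of $F$. This is a
$Q^{k-2}$-bundle over $F$, on which the monomials of degree $j-1$ in
$H$ and $\zeta$ are independent. Hence $\gamma_1=0$, and $\gamma|_U$ is
pulled back from~$L$.

Consider the projective scheme of chains of lines of a fixed large
length that start at a fixed point. The pullbacks of $\gamma$ by
consecutive vertices of the chain coincide, so its pullback by the end
point is zero. Since $b_2(X)=1$, the end point map is onto $X$
\cite[IV.4.14]{Kol}, so it is injective on rational cohomology. Thus
$\gamma=0$.
\end{proof}

\subsection{Degenerations of the quadrics}
Let $S^\circ\subset S$ be the open set where the Hessian of $f$ has
rank $k+2$. By the Morse lemma with parameters, $S^\circ$ is smooth and
$X^*$ has transversal ordinary double points along it. Over $S^\circ$
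the morphism $\pi$ is the blowup of $S$, and $E$ is a smooth quadric
bundle.

\begin{lemma}\label{complete}
The set $S^\circ$ contains a smooth complete curve.
\end{lemma}

\begin{proof}
As $\dim S>0$, it suffices to show that $S\setminus S^\circ$ has no
component of codimension $1$ in $S$. Suppose that it has one, and take
the slice of Section~\ref{slices} at its general point $\alpha$. Then
$\dim\Lambda=\dim\Pi=k+2$, the fibers of $\Lambda\to Z$ have dimension
at most $k$, and $K_\Lambda\sim(1-k)H$. Let $Q\subset\Phi$ be the limit
of the quadrics $F$ along a branch of the curve $S\cap M$.

If the quadric $Q$ has rank at most $4$, then it contains a linear
space $\Theta$ of dimension $k-1$. By~\eqref{legendre}, the
differential of $(\pi,\rho)$ makes $\N_{\Theta/\Lambda}$ a subbundle of
rank $3$ in $\Oo^3\oplus\Oo(1)^3$. Since $\dim\Theta\ge6$, its Chern
polynomial divides $(1+H)^3$ in $\Z[H]$. This is impossible, because
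$c_1(\N_{\Theta/\Lambda})=-H$. So the rank is at least $5$, and the
divisor class group of $Q$ is~$\Z H$.

Let $I$ be the ideal of $Q$ in $\Lambda$ and put $\N=\N_{Q/\Lambda}$.
This bundle has rank $2$ and determinant $\Oo(-1)$. By the
Grauert--Riemenschneider theorem $H^k(\Lambda,\omega_\Lambda)=0$. The
bound on the dimension of the fibers then gives
$H^k(\omega_\Lambda/I^2\omega_\Lambda)=0$. Since
$H^{k-1}(\Oo_Q(1-k))=0$, we get $H^k(\N^*(1-k))=0$, that is,
$H^0(\N(-1))=0$.

The quadric $Q$ moves, so $\N$ has a nonzero section. This section
cannot vanish on a divisor, whence an exact sequence
$0\to\Oo\to\N\to\Oo(-1)$ and $h^0(\N)=1$. Thus the Hilbert scheme of
$\Lambda$ is a smooth curve at $Q$, and the universal family is
immersed in $\Lambda$ at a general point of~$Q$. Near this point its
image is the reduced divisor $E|_\Lambda=J|_\Lambda$, which is
therefore smooth there. Since $Q$ spans a $\PP^{k+1}$,
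Remark~\ref{hessian} gives $\alpha\in S^\circ$, a contradiction.
\end{proof}

\subsection{Chern characters}

\begin{proof}[Proof of Proposition~\ref{large}]
Put $s=(k-1)/2\ge3$; we ignore cohomology of degree greater than $2s$.
By Lemma~\ref{low},
\[
\ch(\T_X)=e^{H/2}(A_++A_-),
\]
where $A_+$ is an even and $A_-$ an odd polynomial in $H$. The
sequence~\eqref{G} gives
\begin{equation}\label{chG}
e^{-(H+\xi)/2}\ch\G=2A_+\sinh(\xi/2)-2A_-\cosh(\xi/2).
\end{equation}
We restrict this identity to two complete subvarieties of $P$.

The first one is the preimage of a general $\PP^{k+1}\subset(\PP^N)^*$.
It has dimension $k$ and does not meet $E$. On it $\G=0$ and the class
$H=m\xi$ is ample, so
\begin{equation}\label{first}
A_+\sinh\frac H{2m}\equiv A_-\cosh\frac H{2m}\pmod{H^{s+1}}.
\end{equation}

The second one is the quadric bundle $W\subset E$ over a curve from
Lemma~\ref{complete}. On $W$ one has $\xi^2=0$, and the classes $H^j$
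and $H^j\xi$, where $j\le k$, are independent. Let $\N$ be the normal
bundle of $S^\circ$ in $(\PP^N)^*$. The description of $\pi$ as a
blowup shows that, over $S^\circ$, the sheaf $\G$ is the vector bundle
\[
\ker\bigl(\N\to\Oo_E(H+\xi)\bigr)\big/\Oo_E(E)
\]
on $E$. The Hessian of $f$ gives $\N\cong\N^*(d)$, so
$\ch\N=(k+2)e^{d\xi/2}$ on~$W$. By the self-intersection formula, the
left-hand side of~\eqref{chG} restricts to
\begin{multline*}
e^{-(H+\xi)/2}(1-e^{-E})\bigl((k+2)e^{d\xi/2}-e^E-e^{H+\xi}\bigr)\\
=2\sinh\frac{m\xi-H}2\,
\Bigl(k+2-2\cosh\Bigl(H-\frac{m-1}2\,\xi\Bigr)\Bigr).
\end{multline*}
Put $\theta=k+2-2\cosh H$. Comparing the coefficients of $1$ and $\xi$,
we obtain
\begin{equation}\label{second}
\begin{aligned}
A_-&\equiv\theta\sinh\frac H2\pmod{H^{s+1}},\\
A_+&\equiv m\theta\cosh\frac H2-2(m-1)\sinh\frac H2\,\sinh H\pmod{H^s}.
\end{aligned}
\end{equation}

Substitute this in~\eqref{first} and divide by
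$\sinh\frac H2\,\sinh\frac H{2m}$. The result is
\[
\theta\cdot\Bigl(m\coth\frac H2-\coth\frac H{2m}\Bigr)
\equiv2(m-1)\sinh H\pmod{H^{s-1}},
\]
and the left-hand side equals
\[
(k-H^2-\dots)\Bigl(\frac{m-m^{-1}}6H-\frac{m-m^{-3}}{360}H^3+\dots\Bigr).
\]
The coefficients of $H$ give $k(m+1)=12m$. Since $k$ and $m$ are odd,
$(k,m)$ is $(9,3)$ or $(11,11)$. In the latter case $s=5$, so the
coefficients of $H^3$ must agree as well, but they have opposite signs.
Hence $k=9$, $n=27$, the index of $X$ is $18$, and \eqref{second} gives
$\ch_2(\T_X)=4H^2$.

The lines through a general point of $X$ form a smooth irreducible
nondegenerate variety $\mathcal C\subset\PP^{26}$ of dimension $16$
\cite{Hw}. By the formula of Araujo and Castravet~\cite{AC}, if
$\ch_2(\T_X)=cH^2$, then $-K_{\mathcal C}$ is
$c+\frac12\dim\mathcal C$ times the hyperplane class. Together with the
Barth--Larsen theorem, this shows that $\mathcal C$ is a prime Fano
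variety of index~$12$.

Since this index exceeds $\frac23\dim\mathcal C$, two general points of
$\mathcal C$ lie on a conic \cite[Theorem~3.14]{HK}. Hence the secant
defect of $\mathcal C$ is at least $2\cdot12-16=8$
\cite[Proposition~3.2]{IR2}, and its secant variety is not $\PP^{26}$.
By Zak's classification of Severi varieties~\cite[Chapter~IV]{Zakbook},
$\mathcal C$ is the Cayley plane. This is the variety of lines through
a point of $E_7/P_7$. By Mok's theorem~\cite{Mok}, an irreducible
compact Hermitian symmetric space is determined, among Fano varieties
with $b_2=1$, by its variety of minimal rational tangents at a general
point. So $X\cong E_7/P_7$.
\end{proof}

\section{Fivefolds and examples}\label{sec:examples}

Table~\ref{table} lists the prime Fano varieties with monodromy group
$\Z/2\Z$, other than quadrics, that are known to us.

\begin{table}[ht]
\caption{Prime Fano varieties with monodromy group $\Z/2\Z$}\label{table}
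\begin{tabular}{|l|c|c|c|}
\hline
Variety & $n$ & $k$ & $\deg X^*$\\
\hline
Adjoint variety of $G_2$ in $\PP^{13}$ & 5 & 1 & 6\\
Odd symplectic Grassmannian $IG(3,7)$ & 9 & 1 & 10\\
$G(3,6)\subset\PP^{19}$ & 9 & 3 & 4\\
$G(3,8)\subset\PP^{55}$ & 15 & 1 & 16\\
Spinor variety in $\PP^{31}$ & 15 & 5 & 4\\
Spinor variety in $\PP^{63}$ & 21 & 3 & 8\\
$E_7/P_7\subset\PP^{55}$ & 27 & 9 & 4\\
\hline
\end{tabular}
\end{table}

For the first variety, $\ev(X)$ is the number of long simple roots of
$G_2$, that is,~$1$ (see~\cite{BP,BBP}). For each of the last five,
$X^*$ is a hypersurface~\cite{KM}, and the automorphism group has
finitely many orbits in $(\PP^N)^*$, none of codimension~$2$
\cite{Gur,Har,Igu,Pop}. Since $\Sing X^*$ is a union of orbits, $X^*$
is normal.

Theorem~\ref{main} now follows from these examples,
Remark~\ref{series}, and Propositions~\ref{equiv}, \ref{case1},
\ref{case2}, \ref{case3}, and~\ref{large}.

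\begin{note}
If a threefold belonged to category~(4), then $Y$ would be a Del Pezzo
surface with $b_2=2$, so of degree $8$. Prime Fano threefolds of index
$2$ have degree at most $5$, so this category is empty for $n=3$.
\end{note}

\begin{proof}[Proof of Theorem~\ref{5folds}]
We have seen that the seven varieties have monodromy group $\Z/2\Z$.
Conversely, let $X$ be a fivefold in category~(4). Then $k=1$, the
index is $3$, and $\deg X^*=6$. A general section $V$ of codimension
$2$ is a prime Fano threefold of index $1$; let $g$ be its genus.

By Mukai's classification~\cite{Muk}, $X$ is a complete intersection if
$g\le5$, a complete intersection in the cone over $G(2,5)$ if $g=6$,
and a linear section of a homogeneous variety if $7\le g\le10$. There
are no other cases, and for $g=10$ the variety $X$ is the adjoint
variety of~$G_2$. In all the cases $b_3(X)=0$ by the Lefschetz theorem.
Since $\ev(X)=1$, counting singular fibers of a Lefschetz pencil gives
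\[
6=-\chi(X)+2\chi(Y)-\chi(V)=2+b_5(X)+b_3(V).
\]
Thus $b_3(V)\le4$. But $b_3(V)\ge6$ for $g\le9$ \cite[\S\,12.2]{IP}, so
$g=10$.
\end{proof}

It remains to account for the second line of the table. Let
$a_0,a_1,b_1,\dots,a_3,b_3$ be coordinates on $\C^7$, and put
$\omega=\sum_{i=1}^3a_i\wedge b_i$. The variety
$IG(3,7)\subset G(3,7)$ consists of the three-dimensional subspaces on
which $\omega$ vanishes. It is a smooth prime Fano variety of dimension
$9$ and index $5$, and it is not homogeneous~\cite{Mih}.

\begin{proposition}\label{IG}
The monodromy group of $X=IG(3,7)$ is $\Z/2\Z$.
\end{proposition}

\begin{proof}
A general hyperplane section $Y$ is defined by a $3$-form
$a_0\wedge\omega'+\eta$, where $\omega'$ and $\eta$ do not involve
$a_0$. Acting by $\mathrm{Sp}_6$, we may assume that
$\omega'=\sum c_i\,a_i\wedge b_i$ with distinct $c_i$. For any linear
form $u$ in $a_1,\dots,b_3$ we may add $u\wedge\omega$ to $\eta$,
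which does not change $Y$. We may also add $u\wedge\omega'$, by the
automorphism $a_0\mapsto a_0+u$. In this way we bring $\eta$ into
$\bigotimes_{i=1}^3\langle a_i,b_i\rangle$. Acting by
$\mathrm{SL}_2^3$, we get
\[
\eta=a_1\wedge a_2\wedge a_3+c\,b_1\wedge b_2\wedge b_3,\qquad c\ne0.
\]

Now $Y$ is invariant under the torus $a_i\mapsto t_ia_i$,
$b_i\mapsto t_i^{-1}b_i$, where $t_1t_2t_3=1$. The fixed points of this
torus on $X$ are the isotropic coordinate subspaces, and exactly two of
them do not lie on $Y$. By the Lefschetz theorem and Poincar\'e
duality,
\[
2=\chi(X)-\chi(Y)=b_8(X)-b_9(X)-\ev(X).
\]
The subspaces containing the kernel of $\omega$ form the symplectic
Grassmannian $IG(2,6)$, and the rest of $X$ is a vector bundle of rank
$3$ over $IG(3,6)$. Hence $b_9(X)=0$ and
$b_8(X)=b_8(IG(2,6))+b_2(IG(3,6))=3$. So $\ev(X)=1$.
\end{proof}

\end{document}
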